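# A short proof of Tolsa's maximal characterization of $H^1$ for non-doubling measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be a measure of polynomial growth on $\mathbb R^d$. Tolsa proved that the atomic block space $H^1(\mu)$ consists of the integrable functions of mean zero whose grand maximal function is integrable. We give a short proof. It rests on one selection rule on the ordinary dyadic grid: where a function is large and of one sign on most of a cube, subtract a bump whose height is the density of that cube.

## 1. Introduction

### 1.1. The theorem

Let $\mu\ne0$ be a Radon measure on $\mathbb R^d$, and let $0<n\le d$. Assume that every ball of radius $r$ centred on $\operatorname{supp}\mu$ has measure at most $C_0r^n$. Then

$$\mu(Q)\le C_1\,\ell(Q)^n\qquad\text{for every cube }Q. \tag{1}$$

Cubes have sides parallel to the axes. We write $\ell(Q)$ for the side length, $z_Q$ for the centre, and $aQ$ for the concentric dilate. A closed cube centred on $\operatorname{supp}\mu$ is called *admissible*.

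Integrals and $L^p$ norms refer to $\mu$ unless another differential is shown. Constants $C$ depend only on $C_0,n,d$. Functions are real-valued; the complex case follows by taking real and imaginary parts.

For admissible cubes $Q\subset R$, let $Q_R$ be the smallest cube concentric with $Q$ that contains $R$, and put

$$K_{Q,R}=1+\int_{Q_R\setminus Q}|x-z_Q|^{-n}\,d\mu(x).$$

An *atomic block* is a function $b=\sum_j\lambda_ja_j$ with $\int b=0$, where the $a_j$ are supported on admissible cubes $Q_j$ contained in one admissible cube $R$, and

$$\|a_j\|_\infty\le\bigl(\mu(2Q_j)K_{Q_j,R}\bigr)^{-1}.$$

Its *cost* is $\sum_j|\lambda_j|$. The space $H^1=H^{1,\infty}_{atb}(\mu)$ consists of the sums of atomic blocks of finite total cost, normed by the infimum of that cost. It follows from the definition that $H^1$ is complete, that $\|f\|_1\le\|f\|_{H^1}$, and that $H^1$ contains every bounded, compactly supported function of mean zero.

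Write $\varphi\sim x$ if $\varphi\in C^1(\mathbb R^d)$ and

$$\|\varphi\|_1\le1,\qquad 0\le\varphi(y)\le|y-x|^{-n},\qquad|\nabla\varphi(y)|\le|y-x|^{-n-1}\quad(y\in\mathbb R^d).$$

The grand maximal function, denoted $M_\Phi f$ in [T2], is

$$Mf(x)=\sup_{\varphi\sim x}\Bigl|\int f\varphi\Bigr|.$$

**Theorem (Tolsa [T2]).** *A function $f$ belongs to $H^1$ if and only if $f\in L^1$, $\int f=0$ and $Mf\in L^1$. In that case*

$$C^{-1}\|f\|_{H^1}\le\|f\|_1+\|Mf\|_1\le C\|f\|_{H^1}.$$

### 1.2. Previous work

For Lebesgue measure, the equivalence of the atomic and maximal definitions is due to Coifman [Co] and Latter [La]. For spaces of homogeneous type, see Macías and Segovia [MS]. Carleson [Ca] introduced the approach through a constructive decomposition of BMO functions. Related decompositions are due to Uchiyama [U] and to Garnett and Jones [GJ].

Under (1) alone, the only proof I know is Tolsa's. The surrounding theory is presented in the monograph [YYH]. Tolsa adapts Carleson's construction, and in the numbering of the arXiv version of [T2] his proof needs:

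- a variant of the John–Nirenberg inequality (§5);
- generations of doubling cubes adapted to the coefficients $K_{Q,R}$ (§6);
- an approximation of the identity adapted to $\mu$, with a hierarchy of large parameters (§7);
- a construction with eight properties, good and bad cubes, and two correction procedures (§8);
- a non-doubling Calderón–Zygmund decomposition, to prove that bounded functions are dense (§9).

### 1.3. What is new

The contribution of this paper is a proof of the full theorem that uses none of these five ingredients. It has two new steps.

1. Proposition 2 decomposes an RBMO function into a bounded part and standard bumps on the standard dyadic grid. Each subtracted generation of bumps lowers the $L^1$ norm of the remainder by at least half of the bumps' mass, so the Carleson packing condition follows by telescoping. The failure of doubling causes only a shift of index in another telescoping sum.
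2. Proposition 3 bounds $\int fg$ in terms of the RBMO norm and the $L^1$ norm of $g$ simultaneously. Approximation of $f$ by bounded functions then follows from the Hahn–Banach theorem.

Beyond textbook facts, we quote one result: the $H^1$–RBMO duality from the earlier paper [T1]. It does not involve $M$, and it is also an input to the proof in [T2].

The use of duality, with successive subtractions from large scales to small, comes from [Ca] and [T2]. The level-set argument in Section 4 is modelled on the usual proof of Carleson's embedding theorem. The routine steps in Sections 5.2 and 5.3 follow [T2] and are proved here in full.

## 2. Preliminaries

We write $B(x,r)=x+[-r,r]^d$, and $\operatorname{dist}$ denotes distance in the maximum norm.

An admissible cube $B$ is *doubling* if $\mu(4B)\le4^{n+1}\mu(B)$. Every $o\in\operatorname{supp}\mu$ is the centre of arbitrarily large doubling cubes. Otherwise, for some $r$, we would have $\mu(B(o,4^ir))\ge4^{i(n+1)}\mu(B(o,r))$ for all $i\geq 0$, contrary to (1).

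For $g\in L^1_{loc}$, the RBMO seminorm $\|g\|_*$ is the infimum of those $A$ for which there are numbers $g_Q$ satisfying

$$\int_Q|g-g_Q|\le A\,\mu(2Q),\qquad|g_Q-g_R|\le A\,K_{Q,R} \tag{2}$$

for all admissible $Q\subset R$. This is one of the equivalent definitions in [T1, §2]. Clearly $\|1\|_*=0$ and $\|g\|_*\le\|g\|_\infty$.

Truncating both $g$ and the numbers $g_Q$ at heights $\pm N$ preserves (2). In particular, if $g$ is bounded we may assume $|g_Q|\le\|g\|_\infty$.

**Duality theorem [T1].** *The dual of $H^1$ is RBMO modulo constants, with equivalent norms. On bounded, compactly supported functions $u$ of mean zero, the pairing is $\int ug$.*

For such $u$, the Hahn–Banach theorem and truncation of $g$ give

$$\|u\|_{H^1}\le C\sup\Bigl\{\Bigl|\int ug\Bigr|:\ g\in L^\infty,\ \|g\|_*\le1\Bigr\}. \tag{3}$$

The function $Mf$ is lower semicontinuous, hence Borel. Indeed, if $\varphi\sim x$ and $0<c<1$, then $c\varphi\sim x'$ for all $x'$ close to $x$. For $y$ near $x$, the required bounds hold because $\varphi$ and $\nabla\varphi$ are bounded. For the other $y$, they hold because $|y-x'|/|y-x|\to1$ uniformly as $x'\to x$.

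We will need test functions that change sign.

**Lemma 1.** *Let $f\in L^1$. Suppose that $\varphi\in C^1(\mathbb R^d)$ satisfies*

$$\|\varphi\|_1\le A,\qquad|\varphi(y)|\le A|y-x|^{-n},\qquad|\nabla\varphi(y)|\le A|y-x|^{-n-1}.$$

*Then $|\int f\varphi|\le2A\,Mf(x)$.*

*Proof.* Assume $A=1$. The $C^1$ function $\beta_\delta(t)=(t_+^2+\delta^2)^{1/2}-\delta$ satisfies $0\le\beta_\delta(t)\le t_+$ and $0\le\beta_\delta'\le1$. Hence $\beta_\delta(\pm\varphi)\sim x$. Finally, $\beta_\delta(\varphi)-\beta_\delta(-\varphi)\to\varphi$ uniformly as $\delta\downarrow0$. ∎

## 3. Decomposing an RBMO function

Fix a doubling cube $B$, and put $\ell_k=2^{-k}\ell(B)/400$ for $k\in\mathbb Z$. For $k\ge0$, let $\mathcal D_k$ be the grid of half-open cubes $\ell_k(m+[0,1)^d)$, $m\in\mathbb Z^d$. For each such cube $Q$, choose a smooth function $\eta_Q$ with

$$\mathbf 1_{3Q}\le\eta_Q\le\mathbf 1_{5Q},\qquad|\nabla\eta_Q|\le C/\ell(Q),$$

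and define the bump

$$\psi_Q=\frac{\mu(Q)}{\ell(Q)^n}\,\eta_Q.$$

A point $x$ lies in $5Q$ for exactly $5^d$ cubes $Q\in\mathcal D_k$. It lies in $3Q$ whenever $Q$ meets $B(x,\ell_k)$. With $L=5^dC_1$, it follows that

$$\frac{\mu(B(x,\ell_k))}{\ell_k^n}\le\sum_{Q\in\mathcal D_k}\psi_Q(x)\le L,\qquad\sum_{Q\in\mathcal D_k}|\nabla\psi_Q(x)|\le\frac C{\ell_k}. \tag{4}$$

**Proposition 2.** *There is $\varepsilon=\varepsilon(C_0,n,d)\in(0,1]$ with the following property. Let $g\in L^\infty$ satisfy $\|g\|_*<\varepsilon$ and $\int_Bg=0$. Then there are finite families $\mathcal S_k\subset\mathcal D_k$ of cubes of positive measure, and signs $s_Q=\pm1$, such that the functions*

$$U_k=\sum_{0\le i<k}\ \sum_{Q\in\mathcal S_i}s_Q\psi_Q$$

*converge a.e. and in $L^1$. With $\mathcal S=\bigcup_k\mathcal S_k$ and $h=g\mathbf 1_B-\lim_kU_k$, we have:*

**(a)** $\displaystyle\|h\|_1+\sum_{Q\in\mathcal S}\|\psi_Q\|_1+\mu\Bigl(\bigcup_{Q\in\mathcal S}Q\Bigr)\le C\int_B|g|$;

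**(b)** $|h|\le C$ *and* $\sup_k|U_k|\le C+\|g\|_\infty$ *a.e. on* $\frac12B$;

**(c)** $\displaystyle\sum_{Q\in\mathcal S,\ 50Q\subset\Omega}\|\psi_Q\|_1\le C\mu(\Omega)$ *for every Borel set* $\Omega\subset\frac12B$.

*Proof.* Start with $U_0=0$. Given $U_k$, put $v_k=g\mathbf 1_B-U_k$ and apply the following rule.

> **Selection rule.** Put $Q\in\mathcal D_k$ into $\mathcal S_k$, with sign $s_Q=s\in\{1,-1\}$, if
> $$\mu\{y\in5Q:\ s\,v_k(y)\le L\}<\tfrac14\mu(Q).$$

At most one sign qualifies, since the two sets in question cover $Q$. Selected cubes have positive measure. There are finitely many of them at each step, because $v_k$ has bounded support.

**Step 1. The $L^1$ norm decreases.** For $Q\in\mathcal S_k$, put

$$Z_Q=\{y\in5Q:s_Qv_k(y)\le L\},\qquad\gamma_Q=\psi_Q\,(1-2\cdot\mathbf 1_{Z_Q}).$$

We claim that

$$\sum_{Q\in\mathcal S_k}\gamma_Q\le|v_k|-|v_{k+1}|,\qquad\int\gamma_Q\ge\tfrac12\|\psi_Q\|_1. \tag{5}$$

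At a point where $|v_k|\le L$, we have $\gamma_Q=-\psi_Q$, and the first assertion is the triangle inequality. At a point where $|v_k|>L$, we have $\gamma_Q=\operatorname{sgn}(v_k)s_Q\psi_Q$. There $v_{k+1}$ has the same sign as $v_k$, by (4), so equality holds. The second assertion follows from the selection rule:

$$\int_{Z_Q}\psi_Q\le\frac{\mu(Q)}{\ell(Q)^n}\cdot\frac{\mu(Q)}4\le\frac14\|\psi_Q\|_1.$$

Integrating (5) and summing over $k$ gives $\sum_{Q\in\mathcal S}\|\psi_Q\|_1\le2\|v_0\|_1$. Thus $U_k$ converges a.e. and in $L^1$. The function

$$V=|v_0|+\sum_{Q\in\mathcal S}\psi_Q$$

dominates $|h|$ and every $|v_k|$, and $\|V\|_1\le3\int_B|g|$.

If $Q\in\mathcal S$, then $V>L$ on $Q\setminus Z_Q$, so $\frac34L\mu(Q)\le\int_QV$. Summing this over the maximal cubes of $\mathcal S$, which are disjoint, completes the proof of (a).

**Step 2. $U_k$ stays close to the local means of $g$.** Choose numbers $g_Q$ satisfying (2) with $A=\varepsilon$, and with $|g_Q|\le\|g\|_\infty$. Fix $x\in\frac12B\cap\operatorname{supp}\mu$. For $k\ge0$ and $i\in\mathbb Z$, write

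$$B_k=B(x,5\ell_k)\subset B,\qquad e_k=g_{B_k}-U_k(x),\qquad\theta_i=\frac{\mu(B(x,\ell_i))}{\ell_i^n}\le C.$$

We show that, for a suitable $\varepsilon$,

$$|e_k|\le C\qquad\text{for all }k\ge0. \tag{6}$$

Until $\varepsilon$ is fixed, all constants are independent of $\varepsilon\in(0,1]$.

Since $2B_i\subset B(x,\ell_{i-4})$, we have $\mu(2B_i)\le C\ell_i^n\theta_{i-4}$. Splitting the integral in $K_{B_k,B_j}$ over the annuli $B_i\setminus B_{i+1}$ gives

$$|g_{B_k}-g_{B_j}|\le\varepsilon+C\varepsilon\sum_{i=j}^{k-1}\theta_{i-4}\qquad(0\le j\le k). \tag{7}$$

By (4) and (7), $|e_{k+1}-e_k|\le C$. Also $|e_0|=|g_{B_0}|\le C$, because $K_{B_0,B}\le C$ and

$$|g_B|\,\mu(B)=\Bigl|\int_B(g-g_B)\Bigr|\le\mu(2B)\le C\mu(B).$$

Finally, (4) gives $|\nabla U_k|\le C/\ell_k$. Hence, for some constant $C_2$,

$$|v_k-e_k|\le|g-g_{B_k}|+C_2\qquad\text{on }B_k. \tag{8}$$

Put $T=L+C_2+1$, and suppose that $e_i>T$ for some $i$. By (8), $|g-g_{B_i}|>1$ at every point of $B_i$ where $v_i\le L$. Chebyshev's inequality gives

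$$\mu\{y\in B_i:v_i(y)\le L\}\le\varepsilon\mu(2B_i).$$

If $Q\in\mathcal D_i$ and $x\in5Q$, then $5Q\subset B_i$. By the selection rule, either $Q$ is selected with sign $+1$, or $\mu(Q)\le4\varepsilon\mu(2B_i)$. In the second case $\psi_Q(x)\le C\varepsilon\theta_{i-4}$. At most $5^d$ cubes are involved, so the lower bound in (4) shows that

$$e_i>T\quad\Longrightarrow\quad U_{i+1}(x)-U_i(x)\ge\theta_i-C\varepsilon\theta_{i-4}. \tag{9}$$

Given $k$, let $j\in\{0,\dots,k\}$ be the least index such that $e_i>T$ for all $j\le i<k$. Either $j=0$ or $e_{j-1}\le T$, and in both cases $e_j\le C$. By (7) and (9), for some constant $C_3\ge1$,

$$e_k\le e_j+\varepsilon+\sum_{i=j}^{k-1}\bigl(C_3\varepsilon\,\theta_{i-4}-\theta_i\bigr).$$

Now fix $\varepsilon=1/C_3$. The sum telescopes and is at most $4\sup_i\theta_i\le C$. Thus $e_k\le C$. The same argument with signs reversed gives $-e_k\le C$, which proves (6).

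**Step 3. The remainder is bounded.** The bound for $U_k$ in (b) follows at once from (6). For a Borel set $E\subset\frac12B$, we claim that

$$\int_E|v_k|\le C\,\mu\{y:\operatorname{dist}(y,E)\le10\ell_k\}. \tag{10}$$

By (2), (6) and (8), every $x\in E\cap\operatorname{supp}\mu$ satisfies

$$\int_{B(x,5\ell_k)}|v_k|\le C\mu(B(x,10\ell_k)).$$

Choose one such $x$ in each cube of $\mathcal D_k$ that meets $E\cap\operatorname{supp}\mu$. The cubes $B(x,5\ell_k)$ cover $E\cap\operatorname{supp}\mu$, and their doubles have bounded overlap. Summing proves (10).

For compact $E$, let $k\to\infty$ in (10). Since $v_k\to h$ in $L^1$, we obtain $\int_E|h|\le C\mu(E)$. By inner regularity, $|h|\le C$ a.e. on $\frac12B$. This proves (b).

**Step 4. Packing.** Let $\Omega\subset\frac12B$ be Borel. Put

$$W_k=\{y:\operatorname{dist}(y,\mathbb R^d\setminus\Omega)\ge20\ell_k\}\quad(k\ge0),\qquad W_k=\varnothing\quad(k<0).$$

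The layers $Y_k=W_k\setminus W_{k-1}$ are disjoint subsets of $\Omega$.

Integrate the first inequality of (5) over $W_k$. Each $Q\in\mathcal S_k$ with $5Q\subset W_k$ contributes at least $\frac12\|\psi_Q\|_1$. These cubes include all those with $50Q\subset\Omega$, and all those for which $5Q$ meets $W_{k-1}$. The bumps of the remaining cubes therefore vanish on $W_{k-1}$, and by (4) these cubes contribute at least $-L\mu(Y_k)$ in total. Hence

$$\frac12\sum_{\substack{Q\in\mathcal S_k\\50Q\subset\Omega}}\|\psi_Q\|_1\le\int_{W_{k-1}}|v_k|-\int_{W_k}|v_{k+1}|+\int_{Y_k}\bigl(|v_k|+L\bigr).$$

Sum over $0\le k\le N$. The first two terms on the right telescope to a nonpositive number.

Every point within distance $10\ell_k$ of $Y_k$ lies in $W_{k+1}\setminus W_{k-2}=Y_{k-1}\cup Y_k\cup Y_{k+1}$. By (10), the last terms therefore add up to at most

$$C\sum_k\mu(Y_{k-1}\cup Y_k\cup Y_{k+1})\le3C\mu(\Omega).$$

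Letting $N\to\infty$ proves (c). ∎

## 4. The pairing estimate

**Proposition 3.** *Let $B$ be a doubling cube. Suppose that $f\in L^1$ vanishes outside $\frac14B$, that $\int f=0$, and that $F=|f|+Mf\in L^1$. Then for every $g\in L^\infty$,*

$$\Bigl|\int fg\Bigr|\le C\int_0^\infty\min\Bigl\{\|g\|_*\,\mu\{F>t\},\ \int_B|g|\Bigr\}\,dt. \tag{11}$$

*Proof.* Subtracting from $g$ its mean over $B$ changes neither $\int fg$ nor $\|g\|_*$, and at most doubles $\int_B|g|$. So assume $\int_Bg=0$. It suffices to prove, for $\|g\|_*<\varepsilon$, that

$$\Bigl|\int fg\Bigr|\le C\int_0^\infty\omega(t)\,dt,\qquad\text{where }\ \omega(t)=\min\Bigl\{\mu\{F>t\},\int_B|g|\Bigr\}.$$

Indeed, the general case follows by applying this to $\varepsilon g/A$ and letting $A\downarrow\|g\|_*$.

Apply Proposition 2. By (b) and dominated convergence,

$$\int fg=\int fh+\lim_{k\to\infty}\int fU_k.$$

By (a) and (b),

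$$\int|fh|=\int_0^\infty\Bigl(\int_{\{|f|>t\}}|h|\Bigr)dt\le C\int_0^\infty\omega(t)\,dt.$$

It remains to estimate $\int fU_k$ for fixed $k$. Of the finitely many cubes occurring in $U_k$, we keep only those for which $5Q$ meets $\frac14B$, since the others contribute nothing. They satisfy $50Q\subset\frac12B$, by the choice of $\ell_0$. Put

$$m(Q)=\inf_{50Q}Mf.$$

This is finite because $\mu(Q)>0$ and $Mf\in L^1$. If $m(Q)=0$, then $\int f\psi_Q=0$, since Lemma 1 applies to $\psi_Q$ with the same $A$ at all points of $50Q$. Sort the remaining cubes into the families

$$\mathcal F_j=\{Q:2^j<m(Q)\le2^{j+1}\},\qquad j\in\mathbb Z.$$

Fix $j$, and let $E$ be the union of the cubes in $\mathcal F_j$. Each of them satisfies $50Q\subset\frac12B\cap\{F>2^j\}$. So (a) and (c) give

$$\mu(E)+\sum_{Q\in\mathcal F_j}\|\psi_Q\|_1\le C\,\omega(2^j). \tag{12}$$

For $y\in E$, combine all the cubes containing $y$ into one test function:

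$$\Psi_y=\sum_{Q\in\mathcal F_j,\ Q\ni y}s_Q\,\ell(Q)^{-n}\eta_Q.$$

By the definition of $\psi_Q$,

$$\sum_{Q\in\mathcal F_j}s_Q\psi_Q=\int_E\Psi_y\,d\mu(y),\qquad\int_E\|\Psi_y\|_1\,d\mu(y)\le\sum_{Q\in\mathcal F_j}\|\psi_Q\|_1. \tag{13}$$

The cubes occurring in $\Psi_y$ are nested, with at most one of each size. Let $P$ be the smallest, and choose $z\in50P$ with $Mf(z)\le2^{j+2}$. Then $z\in50Q$ for each of these cubes. Hence $\eta_Q(x)$ and $\nabla\eta_Q(x)$ vanish unless $|x-z|\le C\ell(Q)$. Summing geometric series gives

$$|\Psi_y(x)|\le C|x-z|^{-n},\qquad|\nabla\Psi_y(x)|\le C|x-z|^{-n-1}.$$

Lemma 1, applied at $z$, yields

$$\Bigl|\int f\Psi_y\Bigr|\le C\,2^j\bigl(1+\|\Psi_y\|_1\bigr).$$

Integrate over $y\in E$, use (13) and (12), and sum over $j$. Since $\omega$ is nonincreasing,

$$\Bigl|\int fU_k\Bigr|\le C\sum_{j\in\mathbb Z}2^j\omega(2^j)\le C\int_0^\infty\omega(t)\,dt.\qquad∎$$

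## 5. Proof of the theorem

In Sections 5.1 and 5.2, assume that $f\in L^1$, $\int f=0$ and $F=|f|+Mf\in L^1$. We show that $f\in H^1$ and $\|f\|_{H^1}\le C\|F\|_1$.

### 5.1. Compactly supported $f$

Choose a doubling cube $B$ such that $f$ vanishes outside $\frac14B$. For $\lambda\ge0$, put

$$\tau(\lambda)=\int_\lambda^\infty\mu\{F>t\}\,dt.$$

Then $\tau(0)=\|F\|_1$, and $\tau(\lambda)\to0$ as $\lambda\to\infty$. Splitting the integral in (11) at $\lambda$ gives $|\int fg|\le p(g)+q(g)$ on $L^\infty$, where

$$p(g)=C\tau(\lambda)\|g\|_*,\qquad q(g)=C\lambda\int_B|g|.$$

By the Hahn–Banach theorem, the functional $(g,g)\mapsto\int fg$ extends from the diagonal to a linear functional $\Lambda$ on $L^\infty\times L^\infty$ with

$$|\Lambda(g_1,g_2)|\le p(g_1)+q(g_2).$$

The functional $g\mapsto\Lambda(0,g)$ is bounded for the norm of $L^1(\mu|_B)$. So it equals $\int f_\lambda g$ for some $f_\lambda$ supported in $B$ with $|f_\lambda|\le C\lambda$. In particular $f_0=0$. The bound on $\Lambda(g,0)$ now reads

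$$\Bigl|\int(f-f_\lambda)g\Bigr|\le C\tau(\lambda)\|g\|_*\qquad(g\in L^\infty).$$

Taking $g=1$ shows that $\int f_\lambda=0$. Since $\|g\|_*\le\|g\|_\infty$, we also have $f_\lambda\to f$ in $L^1$ as $\lambda\to\infty$. By (3),

$$\|f_\lambda-f_{\lambda'}\|_{H^1}\le C\bigl(\tau(\lambda)+\tau(\lambda')\bigr).$$

Thus $f_\lambda$ converges in $H^1$, and its limit must be $f$. Taking $\lambda'=0$ gives $\|f\|_{H^1}\le C\|F\|_1$.

### 5.2. General $f$

Fix $o\in\operatorname{supp}\mu$, and let $r\to\infty$ along a sequence for which $B=B(o,r)$ is doubling. Choose a smooth $\chi$ with $\mathbf 1_B\le\chi\le\mathbf 1_{2B}$ and $|\nabla\chi|\le C/r$. Write $\langle u\rangle=\int u\chi\big/\int\chi$, and put

$$f^r=\chi\,(f-\langle f\rangle),\qquad\text{so that}\qquad f-f^r=(1-\chi)f+\langle f\rangle\chi.$$

The function $f^r$ has compact support and mean zero. Since $\int f=0$,

$$|\langle f\rangle|\,\mu(4B)\le C\Bigl|\int f\chi\Bigr|\longrightarrow0. \tag{14}$$

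Hence $f^r\to f$ in $L^1$. To estimate $M(f-f^r)(x)$, let $\varphi\sim x$.

*Case $x\in4B$.* Here $|y-x|\le Cr$ on the support of $\nabla\chi$, so Lemma 1 applies to $(1-\chi)\varphi$ with $A=C$. Therefore

$$M(f-f^r)(x)\le C\,Mf(x)+|\langle f\rangle|.$$

If $x\in\frac12B$, then $|(1-\chi)\varphi|\le Cr^{-n}$, so we also have

$$M(f-f^r)(x)\le Cr^{-n}\|f\|_1+|\langle f\rangle|.$$

*Case $x\notin4B$.* We use the identity

$$\int f^r\varphi=\int f\chi\,(\varphi-\langle\varphi\rangle).$$

The distances $|y-x|$ for $y\in2B$ are mutually comparable and at least $r$. Hence $|\varphi(y)-\langle\varphi\rangle|\le Cr|y-x|^{-n-1}$ on $2B$. Also $\|\chi(\varphi-\langle\varphi\rangle)\|_1\le2$. So Lemma 1 applies to $\chi(\varphi-\langle\varphi\rangle)$ with $A=C$, and

$$M(f-f^r)(x)\le Mf(x)+Mf^r(x)\le C\,Mf(x).$$

Together, the two cases show that $\bigl(M(f-f^r)-|\langle f\rangle|\mathbf 1_{4B}\bigr)_+$ is dominated by $C\,Mf$ and tends to zero pointwise. By dominated convergence and (14),

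$$\|M(f-f^r)\|_1\to0.$$

Section 5.1, applied to $f^r-f^{r'}$, shows that $(f^r)$ is Cauchy in $H^1$. Its limit is $f$. Applying Section 5.1 to $f^r$ and passing to the limit gives $\|f\|_{H^1}\le C\|F\|_1$.

### 5.3. The converse

Elements of $H^1$ are integrable and have mean zero. Test functions are bounded, so $M$ is countably subadditive on series that converge in $L^1$. It therefore suffices to prove $\|Mb\|_1\le C\sum_j|\lambda_j|$ for an atomic block $b=\sum_j\lambda_ja_j$ with cubes $Q_j\subset R$.

For $x\notin2R$, the cancellation of $b$ and the gradient bound on test functions give

$$Mb(x)\le C\|b\|_1\,\ell(R)\,|x-z_R|^{-n-1}.$$

Using (1) on dyadic annuli, we obtain

$$\int_{\mathbb R^d\setminus2R}Mb\le C\|b\|_1\le C\sum_j|\lambda_j|.$$

Next, $Ma_j\le\|a_j\|_\infty$ everywhere, and $Ma_j(x)\le C\|a_j\|_1|x-z_{Q_j}|^{-n}$ for $x\notin2Q_j$. Outside $(Q_j)_R$ we have $|x-z_{Q_j}|\ge\ell(R)/2$. Consequently

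$$\int_{2R}Ma_j\le\|a_j\|_\infty\,\mu(2Q_j)+C\|a_j\|_1\Bigl(K_{Q_j,R}+\frac{\mu(2R)}{\ell(R)^n}\Bigr)\le C.$$

Multiplying by $|\lambda_j|$ and summing completes the proof of the theorem. ∎
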